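\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\arccosh}{arccosh}

\title{\bf Type IIA duals of 4d $\mathcal N=2$ superconformal linear quivers at finite gauge couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Aharony, Berdichevsky and Berkooz reduced the type IIA dual of a 4d $\mathcal N=2$ superconformal linear quiver with some finite gauge couplings to an electrostatic problem, involving parallel conducting planes with circular apertures. They left open its solution and the relation between the aperture radii and the couplings. We solve this problem for every quiver and any number of finite couplings, by a series that converges geometrically for all radii. We prove that every choice of couplings is realized by exactly one solution. We obtain closed forms for small apertures, for large apertures, and for a smeared family in which all couplings are finite, which has the Sfetsos--Thompson background as a limit. We then show that the solutions encode the saddle point of the planar localization matrix model. An explicit inequality, valid for all lengths and couplings, bounds the difference between the planar free energy and an energy computed from the background. For long quivers, the Wilson loop of each finitely coupled node agrees with a fundamental string placed at the rim of its aperture.
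\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

A conformal field theory with exactly marginal couplings should have a family of gravity duals, one for each point of its conformal manifold. Often the dual is known only at a special point. This is the situation for the 4d $\mathcal N=2$ linear quivers that live on D4-branes suspended between NS5-branes in the presence of D6-branes \cite{Witten}. Their duals belong to the class of \cite{LLM,GM}, and in type IIA they are governed by a three dimensional Laplace equation. The explicit solutions of \cite{RS}, on which much later work is based (for instance \cite{LN,NRSZ}), describe the point where every gauge coupling is infinite.

Aharony, Berdichevsky and Berkooz \cite{ABB} explained how to leave this point. Each finite coupling adds a conducting plane with a circular aperture of radius $L_a$. They analyzed the local properties of such backgrounds, and used a D0-brane probe to express the couplings through the asymptotic electric fields. They left open three problems: to solve the boundary value problem, to relate the $L_a$ to the couplings, and to decide whether smearing produces explicit solutions such as that of Sfetsos and Thompson \cite{ST}.

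The later progress known to us is on the field theory side, using localization \cite{Pestun}. N\'u\~nez, Santilli and Zarembo \cite{NSZ}, building on \cite{PZ,Uhlemann}, solved long linear quivers both at fixed and at infinite 't~Hooft couplings, and compared the latter regime with supergravity. Sobko \cite{Sobko} studied long circular quivers with slowly varying couplings. Very recently Bercini, Bozkurt, Komatsu, Lefundes and Pomoni \cite{BBKLP} expressed planar observables of all conformal quivers through a Bessel kernel, assuming that each eigenvalue density is supported on one interval. These works do not construct the backgrounds with apertures.

In this paper we answer the three questions of \cite{ABB}, and use the answer to test the duality away from infinite coupling. Our results are the following.
\begin{itemize}
\item For any quiver, any set of $M$ finitely coupled nodes and any radii, there is a unique solution, and its metric is positive. The solution and the couplings are given by \eqref{series}--\eqref{cformula}.
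\item The map from the radii to the couplings is a homeomorphism of $(0,\infty)^M$. Thus every choice of these couplings has exactly one dual of this type.
\item The map has closed forms for small radii \eqref{weak} and for large radii \eqref{strong}. When all nodes have apertures of a common radius, the long quiver limit is the explicit background \eqref{smeared}. The Sfetsos--Thompson solution describes a region of it in which all 't~Hooft couplings are equal and finite.
\item The planar free energy on $S^4$ agrees with an energy $F_0$ computed from the background, with the error bound \eqref{mainbound}. In the long quiver limit the eigenvalue density of a finitely coupled node is the Abel transform \eqref{abel} of the supergravity data on its aperture. Both localization and the fundamental string give $\log W_a\simeq 2\pi L_a$. We assume nothing about the support of the densities.
\end{itemize}

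Several of our tools have a history. Reducing mixed boundary value problems to integral equations by Abel transforms is classical \cite{Sneddon}. It was applied to the conducting disks of the Lin--Maldacena geometries \cite{LM} in \cite{Ling,vanAnders}, and those equations were matched with localization in \cite{Asano}. The question of unique solvability was raised for disks in \cite{vanAnders}.

Our results have the following limitations. For general radii the solution is a series, not an elementary function. As in \cite{ABB}, the theta angles are smeared, and supergravity can be trusted only when the ranks, the radii and the numbers of NS5-branes in each stack are large. On the gauge theory side we start from the standard planar saddle point problem, without instantons. We do not derive $F_0$ from the on-shell supergravity action.

Section 2 reviews the setup. In section 3 we solve the problem for given radii, and in section 4 for given couplings. Section 5 contains the closed form limits, and section 6 the comparison with localization.

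\section{Review of linear quivers and their type IIA duals}

\subsection{The quivers and the supergravity ansatz}

Let $P$ be the number of NS5-branes. The gauge group is $\prod_{j=1}^{P-1}SU(N_j)$, with bifundamental hypermultiplets between neighbors. Conformality requires $d_j=2N_j-N_{j-1}-N_{j+1}\ge0$ fundamentals at node $j$, where $N_0=N_P=0$. We write $N_f=\sum_jd_j$. The piecewise linear function $\lambda(\eta)$ with $\lambda(j)=N_j$ is concave, and we expand it as
\be
\lambda(\eta)=\sum_{n\ge1}b_n\sin\omega_n\eta,\qquad \omega_n=\frac{n\pi}{P},\qquad\omega\equiv\omega_1 .
\ee

The background is determined by an axially symmetric harmonic function $V(\rho,\eta)$, with $\rho>0$ and $0<\eta<P$ \cite{GM,RS,ABB}. We work with
\be
U=\dot V=\rho\,\partial_\rho V,\qquad \sigma=V''=\partial_\eta^2V=-\rho^{-1}\partial_\rho U .
\ee
The function $\sigma$ is harmonic in three dimensions, while $U$ and $V'=\partial_\eta V$ obey
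\be\label{pde}
\cL U\equiv\partial_\rho^2U-\rho^{-1}\partial_\rho U+\partial_\eta^2U=0,\qquad
dV'=\rho^{-1}\left(\partial_\eta U\,d\rho-\partial_\rho U\,d\eta\right).
\ee
With $\Delta=2U\sigma+|\nabla U|^2$, the string frame metric and the $B$-field are
\be\label{metric}
\begin{split}
ds^2&=\frac{\pi\alpha'}{2}\Big(\rho^2+\frac{2U}{\sigma}\Big)^{1/2}\Big[4\,ds^2_{AdS_5}+\frac{2\sigma U}{\Delta}ds^2_{S^2}+\frac{2\sigma}{U}(d\rho^2+d\eta^2)+\frac{4\sigma\rho^2\,d\chi^2}{2U+\rho^2\sigma}\Big],\\
B&=\pi\alpha'\Big(\frac{U\partial_\eta U}{\Delta}-\eta\Big)d\Omega_2 .
\end{split}
\ee
The overall constant will matter for Wilson loops. We fixed it by requiring a flux $|\int dB|=4\pi^2\alpha'$ per NS5-brane. The dilaton and the RR fields are also algebraic in $U$ and its first derivatives \cite{ABB}.

When all couplings are infinite, the solution is \cite{RS}
\be\label{Uinf}
U_\infty=\sum_{n\ge1}b_n\,\omega_n\rho\,K_1(\omega_n\rho)\sin\omega_n\eta .
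\ee
The corresponding $\sigma_\infty$ is positive. It is the potential of point charges between grounded walls, and behaves as $d_j/2r$ at a small distance $r$ from $(\rho,\eta)=(0,j)$.

\subsection{Boundary conditions for finite couplings}

Let the finitely coupled nodes be $\eta_1<\dots<\eta_M$, and put $\eta_0=0$, $\eta_{M+1}=P$. The $a^{th}$ stack contains $\delta_a=\eta_a-\eta_{a-1}$ NS5-branes, and we call the region $\eta_{a-1}<\eta<\eta_a$ the $a^{th}$ chamber. From here on $N_a$ stands for $\lambda(\eta_a)$, while the index $j$ still labels all nodes.

The problem of \cite{ABB} is to find a continuous $U$ that satisfies $\cL U=0$ away from the cuts $\{\rho\ge L_a,\ \eta=\eta_a\}$, with
\be\label{bc}
U(0,\eta)=\lambda(\eta),\qquad U=0\ \text{ at }\eta=0,P\text{ and on the cuts},\qquad U\to0\ \text{ as }\rho\to\infty .
\ee
In the $a^{th}$ chamber $V'$ tends to a constant $C_a$ at large $\rho$. The D0-brane computation of \cite{ABB} gives
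\be\label{cdef}
c_a\equiv\frac{8\pi^2}{g_{\eta_a}^2}=C_{a+1}-C_a .
\ee

\section{Solutions with given apertures}

\subsection{Existence and positivity of the metric}\label{sec:exist}

We use Perron's method, the maximum principle, Hopf's boundary lemma and elliptic estimates in their textbook forms \cite{GT}. The maximum principle shows that a solution of \eqref{bc} is unique, and that $0<U\le U_\infty\le\max\lambda$ in the interior.

For existence, write $U=U_\infty-\rho^2\phi$. Then $\cL U=0$ says that $\phi$ is harmonic in $\mathbb R^4\times(0,P)$, with $\rho$ the radius in $\mathbb R^4$. Its boundary values, zero on the walls and $U_\infty/\rho^2$ on the cuts, are bounded and continuous. Flat boundary points are regular. At the tip of a cut, $r^{1/8}\cos\frac{\theta-\pi}{4}$ is a barrier, where $(r,\theta)$ are polar coordinates with $\theta=0,2\pi$ on the cut. Perron's method therefore gives a bounded, $SO(4)$ invariant solution $\phi\ge0$. Since $U_\infty/\rho^2$ is superharmonic, $\phi\le U_\infty/\rho^2$, and so \eqref{bc} holds. The function $\phi$ is smooth on the axis, so the D6-brane sources are those of $U_\infty$.

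Near a tip, set $w^2=\rho-L_a+i(\eta-\eta_a)$ with $w=u+iv$ and $v\ge0$. The equation $\nabla\cdot(\rho^{-1}\nabla U)=0$ keeps its form in the $w$-plane, and $\rho=L_a+u^2-v^2$ is even in $v$. The odd reflection of $U$ across $v=0$ is thus a solution, and it is real analytic. Hence
\be\label{tip}
U=v\,\gamma(u,v^2),\qquad \sigma=\frac{v\,(\gamma+v\partial_v\gamma-u\partial_u\gamma)}{2\rho\,|w|^2},
\ee
where $\gamma$ is analytic and $\gamma(0,0)>0$ by Hopf's lemma. This is the local behavior for which the ten dimensional fields were shown to be smooth in \cite{ABB}.

Now $\sigma$ vanishes on the walls, on the faces of the cuts and at infinity. It is positive near the D6-branes, and by \eqref{tip} also near the tips. The minimum principle gives $\sigma>0$ throughout, so the metric \eqref{metric} is positive.

Finally, define the jump of $V'$ across a cut and its complement,
\be
Q_a(\rho)=V'(\rho,\eta_a+0)-V'(\rho,\eta_a-0),\qquad R_a(\rho)=c_a-Q_a(\rho).
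\ee
By \eqref{pde} and \eqref{tip}, $Q_a$ is continuous and vanishes for $\rho\le L_a$. For $\rho>L_a$, $\rho\,\partial_\rho Q_a$ is the jump of $\partial_\eta U$, which is positive by Hopf's lemma. So $Q_a$ increases from $0$ to $c_a$, and in particular $c_a>0$. Separating variables in each chamber shows that $U$ and $R_a$ decay at least as fast as $e^{-\pi\rho/\delta_{\max}}$, up to powers of $\rho$. As distributions on the whole half-strip,
\be\label{source}
\cL U=\sum_a\rho\,\partial_\rho Q_a\,\delta(\eta-\eta_a).
\ee

\subsection{An integral equation on the apertures}

For functions of $\rho$, a hat denotes the Hankel transform $\int_0^\infty d\rho\,\rho J_0(p\rho)(\cdot)$. From \eqref{Uinf},
\be\label{green}
\hat\sigma_\infty(p,\eta)=\sum_jd_jG_p(\eta,j),\qquad
G_p(\eta,\eta')=\frac{\sinh p\eta_<\,\sinh p(P-\eta_>)}{p\sinh pP}\le\frac1{2p}.
\ee
Our unknowns are the Abel transforms of $\sigma$ on the apertures,
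\be\label{abel}
f_a(x)=\frac1\pi\int_{|x|}^{L_a}\frac{\sigma(\rho,\eta_a)\,\rho\,d\rho}{\sqrt{\rho^2-x^2}}\quad\text{for }|x|<L_a,\qquad f_a=0\quad\text{otherwise}.
\ee
The function $f_a$ is even and positive on $(-L_a,L_a)$, and $\int f_a\,dx=U(0,\eta_a)=N_a$. It is bounded, apart from a logarithm at $x=0$ if the node has flavors, so it is square integrable. For functions of $x$, a hat denotes $\int dx\,e^{ipx}(\cdot)$. Then $\hat f_a(p)=\hat\sigma(p,\eta_a)$. We define $f_a^\infty$ by $\hat f_a^\infty(p)=\hat\sigma_\infty(p,\eta_a)$, and put $h_a=f_a-f^\infty_a$.

Integration by parts gives
\be\label{psi}
\psi(p,\eta)\equiv\hat\sigma-\hat\sigma_\infty=p\int_0^\infty d\rho\,J_1(p\rho)\,(U_\infty-U),
\ee
and turns \eqref{source} into $(p^2-\partial_\eta^2)\psi=p^2\sum_a\hat R_a\,\delta(\eta-\eta_a)$. In the $a^{th}$ chamber we therefore have
\be\label{interp}
\psi=\frac{\hat h_{a-1}\sinh p(\eta_a-\eta)+\hat h_a\sinh p(\eta-\eta_{a-1})}{\sinh p\delta_a},\qquad \hat h_0=\hat h_{M+1}=0 .
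\ee
The jumps of $\partial_\eta\psi$ give
\be\label{Th}
(T\hat h)_a=p\,\hat R_a ,
\ee
where $T(p)$ is the symmetric tridiagonal matrix with
\be
T_{aa}=\coth p\delta_a+\coth p\delta_{a+1},\qquad T_{a,a+1}=-\frac1{\sinh p\delta_{a+1}},\qquad (T^{-1})_{ab}=p\,G_p(\eta_a,\eta_b).
\ee
Note that $T-2$ decays exponentially at large $p$. The matrix $T$ is diagonally dominant, hence positive, and ${\rm tr}\,T^{-1}\le M/2$ by \eqref{green}. Its absolute row sums are at most $2\coth(p\delta_{\min}/2)$. Thus
\be\label{Tbounds}
\frac2M\le T(p)\le2+\frac4{p\,\delta_{\min}} .
\ee

The integral $\int_0^\infty dp\,p^{-1}(1-\cos px)J_0(p\rho)$ equals $\arccosh(|x|/\rho)$ for $\rho<|x|$ and vanishes otherwise. Also $\int_0^{|x|}\rho\arccosh(|x|/\rho)\,d\rho=x^2/2$. Applying these to \eqref{Th}, where the double integral converges absolutely, we obtain the identity on which the rest of the paper rests:
\be\label{Phi}
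\Phi_a(x)\equiv c_ax^2+2\int_0^\infty\frac{dp}{p^2}(\cos px-1)(T\hat h)_a
=2\int_0^{|x|}d\rho\,\rho\,Q_a(\rho)\arccosh\frac{|x|}\rho .
\ee
The properties of $Q_a$ imply
\be\label{Phiprop}
\Phi_a=0\ \text{ for }|x|\le L_a,\qquad \Phi_a>0\ \text{ for }|x|>L_a,\qquad \Phi_a/x^2\to c_a\ \text{ as }|x|\to\infty .
\ee
Differentiating twice, we find that in the $L^2$ sense
\be\label{inteq}
\int_0^\infty dp\,\cos(px)\,(T\hat h)_a=c_a\qquad\text{for }|x|<L_a .
\ee

\subsection{General solution}

Expand $f_a$ on $[-L_a,L_a]$ in orthonormal Legendre polynomials,
\be
f_a=\frac{N_a}{2L_a}+\sum_{n\ge1}y_{an}e_{an},\qquad e_{an}=(-1)^n\sqrt{\frac{4n+1}{2L_a}}\,P_{2n}\Big(\frac x{L_a}\Big).
\ee
In terms of spherical Bessel functions, $\hat h_a=\hat h_a^{(0)}+\sum_ny_{an}\hat e_{an}$ with
\be
\hat h^{(0)}_a=N_a\,j_0(pL_a)-\hat\sigma_\infty(p,\eta_a),\qquad \hat e_{an}=\sqrt{2L_a(4n+1)}\;j_{2n}(pL_a).
\ee
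Projecting \eqref{inteq} on $e_{an}$ removes the unknown constant $c_a$, and gives $Ay=s$ with
\be
A_{an,bm}=\int_0^\infty dp\;\hat e_{an}T_{ab}\,\hat e_{bm},\qquad s_{an}=-\int_0^\infty dp\;\hat e_{an}\,(T\hat h^{(0)})_a .
\ee

We can invert $A$ for all radii. For any $y\in\ell^2$ put $q_a=\sum_ny_{an}e_{an}$. Then $y^TAy=\int_0^\infty\hat q^TT\hat q\,dp$, and $\int_0^\infty|\hat q|^2dp=\pi|y|^2$. Since $\int q_a\,dx=0$, the Cauchy--Schwarz inequality gives $|\hat q|^2\le\frac23p^2L_{\max}^3|y|^2$. Splitting the integral at $p=1/L_{\max}$, we get $\int_0^\infty|\hat q|^2dp/p\le(\pi+\frac13)L_{\max}|y|^2$. Together with \eqref{Tbounds} this shows that
\be
\frac{2\pi}M\le A\le\Lambda\equiv2\pi\Big(1+\frac{3L_{\max}}{\delta_{\min}}\Big).
\ee
The solution of the boundary value problem \eqref{bc} is therefore
\begin{align}
y&=\frac1\Lambda\sum_{k=0}^\infty\Big(1-\frac A\Lambda\Big)^ks,\label{series}\\
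\dot V(\rho,\eta)&=U_\infty(\rho,\eta)-\rho\int_0^\infty dp\,J_1(p\rho)\,\psi(p,\eta),\label{Uformula}\\
\frac{8\pi^2}{g_{\eta_a}^2}&=\int_0^\infty dp\;j_0(pL_a)\,(T\hat h)_a,\label{cformula}
\end{align}
with $\psi$ given by \eqref{interp}. The second line inverts \eqref{psi}, and the third is the average of \eqref{inteq} over $|x|<L_a$. After $k$ terms of the series, the relative error in $y$ is at most $(1-2\pi/M\Lambda)^k$.

These formulas also show that the $c_a$ are continuous in the radii. Indeed, write $T=2+(T-2)$ in $A$, $s$ and \eqref{cformula}. The first term gives $L^2$ inner products in $x$, which are continuous under dilations; in $A$ it gives just $2\pi$ times the identity. The second term is continuous, in norm, by dominated convergence.

\section{Solutions with given gauge couplings}

The field theory specifies the $c_a$ rather than the $L_a$. We now show that every $c\in(0,\infty)^M$ comes from exactly one set of radii.

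\subsection{Uniqueness}

Let $\nu=(\nu_a)$ be even positive measures on the line, with masses $N_a$ and finite second moments. Define
\be\label{energy}
E[\nu]=\sum_ac_a\int x^2d\nu_a+\|\nu-f^\infty\|^2,\qquad \|q\|^2\equiv\int_0^\infty\frac{dp}{p^2}\,\hat q^TT\hat q .
\ee
This is finite, because $\hat\nu-\hat f^\infty=O(p^2)$ at small $p$. It depends on the couplings but not on the radii. Suppose that $f$ comes from a solution with these couplings. Expanding the square around $f$, and using \eqref{Phi} and $\int\Phi_af_a\,dx=0$, we find
\be\label{expand}
E[\nu]=E[f]+\sum_a\int\Phi_a\,d\nu_a+\|\nu-f\|^2 .
\ee
Since $\Phi_a\ge0$, $f$ is the unique minimizer of $E$. The support of $f_a$ is exactly $[-L_a,L_a]$, so the couplings determine the radii.

\subsection{Existence}

We bound $c_a$ from both sides by functions of $L_a$ alone.

For the lower bound, work in the $a^{th}$ chamber with $t=\eta_a-\eta$ and $k=\pi/\delta_a$. By concavity, $\lambda\ge N_a(1-t/\delta_a)\ge\frac{N_a}\pi\sin kt$. The maximum principle then gives $U\ge\frac{N_a}\pi k\rho K_1(k\rho)\sin kt$. Both sides vanish on the cut, so there $\partial_\rho Q_a\ge\frac{N_a}\pi k^2K_1(k\rho)$, which we can integrate from $L_a$ to infinity.

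For the upper bound, multiply \eqref{source} by $I_1(\omega_n\rho)\sin\omega_n\eta$ and integrate over the half-strip. The function $\rho I_1(\omega_n\rho)\sin\omega_n\eta$ is annihilated by $\cL$, so only boundary terms remain. If $n\,\delta_{\max}<P$ the term at infinity vanishes, and the term on the axis gives the sum rule
\be\label{sumrule}
\sum_a\sin(\omega_n\eta_a)\int_{L_a}^\infty d\rho\,\rho\,I_1(\omega_n\rho)\,\partial_\rho Q_a=\frac{n\pi}2\,b_n .
\ee
The case $n=1$ is always allowed, and in it every term is positive. Altogether,
\be\label{cbounds}
\frac{N_a}{\delta_a}K_0\Big(\frac{\pi L_a}{\delta_a}\Big)\le c_a\le\frac{\pi b_1}{2\sin(\omega\eta_a)\,L_a\,I_1(\omega L_a)} .
\ee

Thus $c_a\to\infty$ as $L_a\to0$ and $c_a\to0$ as $L_a\to\infty$, uniformly in the other radii. Given target couplings $c^*$, take the cube $[\epsilon,1/\epsilon]^M$ with $\epsilon$ small. For each $a$, the continuous function $c_a(L)-c^*_a$ is positive on the face $L_a=\epsilon$ and negative on the opposite face. By the Poincar\'e--Miranda theorem, such functions have a common zero in the cube.

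The map $L\mapsto c$ is therefore a continuous bijection of $(0,\infty)^M$, and by invariance of domain it is a homeomorphism.

We write $F_0(c)=E[f]$ for the minimal energy. It is concave in $c$, being a minimum of affine functions, and $E[f]\le E[f^\infty]$ shows that it vanishes as $c\to0$. The second moments of $f$ form a supergradient of $F_0$ and are continuous in $c$, so
\be\label{dF}
\frac{\partial F_0}{\partial c_a}=\int x^2f_a\,dx=\int_0^{L_a}d\rho\,\rho\,\dot V(\rho,\eta_a).
\ee

\section{Examples of supergravity solutions}

\subsection{Small apertures}

Suppose that the finitely coupled nodes carry no flavors, so that $T\hat f^\infty$ decays exponentially. Equation \eqref{inteq} can be written as
\be
2\pi f_a(x)=c_a-\int_0^\infty dp\,\cos(px)\big[(T-2)\hat f-T\hat f^\infty\big]_a .
\ee
Replacing $\cos px$ by $1$ and $\hat f_b$ by $N_b$ changes the integral by $O(L_{\max}^2)$. So $f_a$ is constant up to this order, and its normalization gives
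\be\label{weak}
c_a=\frac{\pi N_a}{L_a}+\int_0^\infty dp\,\sum_b\big[(T-2)_{ab}N_b-T_{ab}\hat f_b^\infty\big]+O(L_{\max}^2).
\ee
At leading order $L_a=g_{\eta_a}^2N_a/8\pi$, so the radius measures the 't~Hooft coupling.

As an example, take a long quiver with all ranks equal to $N$, and let only the middle coupling be finite. Then $T=2\coth(pP/2)$ and $T\hat f^\infty\to2N/\sinh(pP/2)$. Keeping one more order, for which the flat density is still accurate, we find
\be
\frac{8\pi^2}{g^2N}=\frac\pi L-\frac{8\log2}P+\frac{20\,\zeta(3)}3\frac{L^2}{P^3}+O\Big(\frac{L^4}{P^5}\Big).
\ee

\subsection{Large apertures}

Let $L_a=L+\ell_a$, and take $L\to\infty$ with the $\ell_a$ fixed. As for the large disks of \cite{LM}, the problem near the tips becomes two dimensional. Put
\be
\xi=\rho-L,\qquad \varepsilon=b_1\sqrt{\frac{\pi\omega}{2L}}\,e^{-\omega L},
\ee
so that $U_\infty/\varepsilon L\to e^{-\omega\xi}\sin\omega\eta$. By the maximum principle, $U_\infty-U$ is bounded by the values of $U_\infty$ on the cuts, which are $O(\varepsilon L)$. Elliptic estimates, applied in the coordinate $w$ near the tips, show that $U/\varepsilon L$ converges along subsequences together with its derivatives. Any limit $H$ is harmonic in the slit strip, vanishes on its boundary, and differs from $e^{-\omega\xi}\sin\omega\eta$ by a bounded function. These conditions have at most one solution, so the whole family converges.

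To find $H$, map the slit strip conformally to the upper half $z$-plane, sending $\xi=-\infty$ to $z=\infty$ and the ends of the chambers to points $z_1<\dots<z_{M+1}$. The function $\eta(z)$ is bounded and harmonic, with piecewise constant boundary values. After a rescaling of $z$, this fixes the map to be
\be
\xi+i\eta=iP-\frac1\pi\sum_{b=1}^{M+1}\delta_b\log(z-z_b).
\ee
As $\xi\to-\infty$ we have $z=-e^{-\omega(\xi+i\eta)}+O(1)$, so $H={\rm Im}\,z$. By \eqref{pde}, $V'/\varepsilon\to{\rm Re}\,z$ up to a constant. The bound $U\le U_\infty$ makes this uniform down the chambers, and hence $c_a/\varepsilon\to z_{a+1}-z_a$. The position $\ell_a$ of a tip is the minimum of $\xi$ on $(z_a,z_{a+1})$. Restoring the scale, we obtain
\be\label{strong}
b_1\sqrt{\frac{\pi\omega}{2L_a}}\;e^{-\omega L_a}=(1+o(1))\max_{C_a<z<C_{a+1}}\ \prod_{b=1}^{M+1}|z-C_b|^{\delta_b/P}.
\ee
This gives every radius in terms of all the couplings \eqref{cdef}. For a single finite coupling at $\eta_1=\alpha P$, the maximum equals $\alpha^\alpha(1-\alpha)^{1-\alpha}\,8\pi^2/g^2$.

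The radii thus grow only logarithmically with the 't~Hooft couplings, as does the edge of the eigenvalue distribution in superconformal QCD \cite{PZ}. A trigonometric analogue of the extremization in \eqref{strong} was found in the matrix model of circular quivers in \cite{BBKLP}.

\subsection{All couplings finite}

Now place a cut at every node, with a common radius $L$. Let $N=\max\lambda$, and take $P\to\infty$ with $L/P$ and the shape $\lambda(Pt)/N$, $0\le t\le1$, fixed. We claim that $U$ approaches
\be\label{smeared}
U^{[L]}=\sum_{n\ge1}b_n\,\omega_n\rho\Big[K_1(\omega_n\rho)-\frac{K_1(\omega_nL)}{I_1(\omega_nL)}I_1(\omega_n\rho)\Big]\sin\omega_n\eta\qquad(\rho\le L),
\ee
which is the solution that vanishes on the whole line $\rho=L$.

In a chamber centered at $\bar\eta$, the maximum principle gives
\be
U\le N\,\frac{\rho K_1(\rho)\cos(\eta-\bar\eta)}{LK_1(L)\cos\frac12}\qquad(\rho\ge L).
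\ee
So $U/N$ and its gradient are exponentially small for $\rho\ge L+\sqrt P$. Applying the maximum principle again, $U^{[L]}\le U\le U^{[L+\sqrt P]}+o(N)$. This proves that $U=U^{[L]}+o(N)$.

For the same reason, in \eqref{sumrule} with fixed $n$ we may replace $\rho I_1(\omega_n\rho)$ by its value at $\rho=L$. The error is controlled by the $n=1$ sum rule, since $|\sin\omega_n\eta|\le n\sin\omega\eta$. This determines every sine coefficient of the couplings. They converge weakly, that is after averaging over neighboring nodes, to
\be
\frac{8\pi^2}{g^2(\eta)}=\sum_{n\ge1}\frac{\omega_nb_n}{L\,I_1(\omega_nL)}\sin\omega_n\eta=-\frac1L\,\partial_\rho U^{[L]}(L,\eta).
\ee
For every shape of the quiver we thus have a one-parameter family of explicit backgrounds with all couplings finite. The NS5-branes are smeared along $\rho=L$, where the supergravity approximation fails.

The difference $U^{[L]}-\lambda(\eta)(1-\rho^2/L^2)$ vanishes on the boundary of the rectangle and is sourced only at the flavored nodes. Expanding it in the modes $\rho J_1(k\rho)e^{\pm k\eta}$ with $J_1(kL)=0$ shows that it decays exponentially over a distance of order $L$ from these nodes. Far from them,
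\be
\dot V\simeq\lambda(\eta)\Big(1-\frac{\rho^2}{L^2}\Big),\qquad g^2(\eta)\,\lambda(\eta)\simeq4\pi^2L^2 .
\ee
On the first segment of the quiver $\lambda\propto\eta$, and $\dot V\propto\eta\,(L^2-\rho^2)$ is the Sfetsos--Thompson solution \cite{ST}. That solution was associated with linearly growing ranks in \cite{LN}. We have obtained it as a limit of the backgrounds with apertures, as suggested in \cite{ABB}.

\section{Comparison with the dual gauge theory}

\subsection{The planar matrix model}

Localization \cite{Pestun} reduces the partition function on $S^4$ to an integral over the eigenvalues of traceless matrices. In the planar limit, all $N_j$ and $c_j=8\pi^2/g_j^2$ are scaled by a common large factor. Then $-\log Z$ is the minimum, over centered positive measures $\varrho_j$ of mass $N_j$, of
\be\label{action}
\begin{split}
S={}&\sum_j\int\big(c_jx^2+d_j\log\mathsf H(x)\big)d\varrho_j-\sum_j\iint\log\big(|x-y|\,\mathsf H(x-y)\big)\,d\varrho_j(x)\,d\varrho_j(y)\\
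&+\sum_j\iint\log\mathsf H(x-y)\,d\varrho_j(x)\,d\varrho_{j+1}(y),
\end{split}
\ee
where $\mathsf H(x)=\prod_{n\ge1}(1+x^2/n^2)^ne^{-x^2/n}$. At the infinitely coupled nodes we set $c_j=0$, after taking the planar limit. We denote by $F(c)$ the minimum of $S$ minus its minimum at $c=0$. The K\"ahler potential on the conformal manifold is $-12F$, up to a constant \cite{GGK}.

We use the representations
\be
\log\mathsf H(x)=\int_0^\infty dp\,\frac{1-\cos px-\frac12p^2x^2}{2p\sinh^2(p/2)},\qquad\log|x|=\int_0^\infty dp\,\frac{e^{-p}-\cos px}p .
\ee
The $p^2x^2$ terms cancel in $S$ by conformality. Let $\mathcal K$ be $2\cosh p$ minus the adjacency matrix of the quiver. Completing the square gives, up to a constant independent of $\varrho$ and $c$,
\be
S=\sum_jc_j\int x^2d\varrho_j+\int_0^\infty dp\,\frac{(\hat\varrho-\hat\varrho^\infty)^\dagger\,\mathcal K\,(\hat\varrho-\hat\varrho^\infty)}{4p\sinh^2(p/2)},\qquad\hat\varrho^\infty=\mathcal K^{-1}d .
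\ee
Here $\varrho^\infty$ is the infinite coupling saddle point of \cite{PZ,NSZ}. The action is strictly convex and reflection invariant, so we may restrict to even measures.

The link with supergravity is that the lattice Green function is proportional to the continuum one \eqref{green}, for every $P$:
\be\label{lattice}
(\mathcal K^{-1})_{ij}=\frac p{\sinh p}\,G_p(i,j),\qquad\text{so that}\qquad\hat\varrho^\infty_{\eta_a}=\frac p{\sinh p}\,\hat f^\infty_a .
\ee

Fix $\nu_a=\varrho_{\eta_a}$ and minimize over the other nodes, at first ignoring positivity. This imposes $(\mathcal K\hat\varrho)_j=d_j$ inside each chamber. In a chamber of width $\delta$, the solution is a sum of boundary terms $\hat\nu_a\sinh\alpha p/\sinh\delta p$ with $0<\alpha<\delta$, and of flavor terms
\be
d_j\,\frac{\sinh\alpha p\,\sinh\beta p}{\sinh p\,\sinh\delta p}=d_j\sum_{i=0}^{\alpha-1}\frac{\sinh(\alpha+\beta-1-2i)p}{\sinh\delta p},\qquad1\le\alpha\le\beta,\quad\alpha+\beta\le\delta .
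\ee
For $0<\alpha<\delta$, the ratio $\sinh\alpha p/\sinh\delta p$ is the Fourier transform of the Poisson kernel of a strip, which is positive and decays exponentially. So the minimizing $\varrho_j$ are automatically positive, and the equation at $p=0$ gives them the correct masses.

The remaining quadratic form is the inverse of the $M\times M$ block of $\mathcal K^{-1}$, which by \eqref{lattice} is $T\sinh p$. Therefore, exactly,
\be\label{reduced}
F=\min_\nu\Big[\sum_ac_a\int x^2d\nu_a+\|\nu-\varrho^\infty\|_*^2\Big],\qquad\|q\|_*^2\equiv\int_0^\infty dp\,\frac{\coth(p/2)}{2p}\,\hat q^TT\hat q .
\ee
The minimum is attained, since the $x^2$ term gives tightness and Fatou's lemma gives lower semicontinuity. This problem differs from \eqref{energy} only by the factor $p/\sinh p$ in the source and by the weight, which obeys
\be\label{weight}
\frac1{p^2}\le\frac{\coth(p/2)}{2p}=\frac1{p^2}+\sum_{n\ge1}\frac2{p^2+4\pi^2n^2}\le\frac1{p^2}+\frac1{12}.
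\ee

\subsection{The free energy}

We now show that for every conformal linear quiver, every choice of finitely coupled nodes and all values of their couplings,
\be\label{mainbound}
\sqrt{F_0}-\frac{N_f}3\ \le\ \sqrt F\ \le\ \Big(F_0+\frac1{12}\sum_ac_aN_a\Big)^{1/2}+\frac{N_f}3 .
\ee

First we estimate the change in the source. The matrix $pG_p(i,j)$ over all nodes is positive, and $T^{-1}$ is one of its principal blocks. Positivity of the Schur complement and \eqref{green} give
\be
(\hat f^\infty)^TT\hat f^\infty\le\frac1p\sum_{i,j}d_i\,G_p(i,j)\,d_j\le\frac{N_f^2}{2p^2}.
\ee
Since $0\le1-p/\sinh p\le\min(p^2/6,1)$, we find
\be\label{eps}
\|\varrho^\infty-f^\infty\|_*^2\le\frac{N_f^2}2\int_0^\infty\frac{dp}{p^2}\Big(\frac1{p^2}+\frac1{12}\Big)\min\Big(\frac{p^4}{36},1\Big)=\frac{\sqrt6}{36}N_f^2<\frac{N_f^2}9 .
\ee
Let $\nu$ be the minimizer of \eqref{reduced}. The triangle inequality and $\|\cdot\|\le\|\cdot\|_*$ give
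\be\label{lower}
\sqrt{F_0}\le\sqrt{E[\nu]}\le\sqrt F+N_f/3,
\ee
which is the lower bound.

For the upper bound we use $f$ as a trial measure in \eqref{reduced}. By \eqref{Th} and Parseval's identity for the Hankel transform,
\be
\int_0^\infty dp\;\hat h^TT\hat h=\sum_a\int_0^\infty d\rho\,\rho\,(\sigma-\sigma_\infty)(\rho,\eta_a)\,R_a(\rho)\le\sum_ac_aN_a ,
\ee
where we used $\sigma,\sigma_\infty\ge0$ and $0\le R_a\le c_a$. Then \eqref{weight} gives $\|h\|_*^2\le\|h\|^2+\frac1{12}\sum_ac_aN_a$. The triangle inequality and \eqref{eps} complete the proof of \eqref{mainbound}.

To reach small curvature we stretch the quiver by an integer $K$, as in \cite{ABB}:
\be\label{stretch}
\lambda(\eta)\to K\lambda(\eta/K),\qquad\eta_a\to K\eta_a,\qquad c_a\ \text{fixed}.
\ee
The solution becomes $KU(\rho/K,\eta/K)$. Hence $L_a\to KL_a$ and $F_0\to K^3F_0$, whereas $N_f$ is fixed and $\sum_ac_aN_a$ grows only as $K$. It follows that
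\be
F=F_0\,\big(1+O(K^{-3/2})\big).
\ee
The K\"ahler potential of a long quiver is thus determined by the background, through \eqref{dF}.

\subsection{Wilson loops}

On the gravity side, \eqref{tip} shows that the warp factor in \eqref{metric} has a local minimum at each tip,
\be
\rho^2+\frac{2U}\sigma=L_a^2+2L_a(3u^2+v^2)+O(|w|^3).
\ee
A fundamental string that wraps $AdS_2\subset AdS_5$ and sits at the tip therefore solves its equations of motion. It preserves $SU(2)_R$, because the $S^2$ shrinks there, and it is the natural dual of the circular Wilson loop of node $\eta_a$. The $AdS$ radius at the tip is given by $R^2=2\pi\alpha'L_a$, and the renormalized area of the worldsheet is $-2\pi R^2$ \cite{DGO}. The string thus predicts
\be\label{wilson}
\log W_a\simeq2\pi L_a,
\ee
with $L_a$ the function of the couplings defined by \eqref{cformula}.

In the gauge theory $W_a=N_a^{-1}\int e^{2\pi x}d\nu_a$. We will prove \eqref{wilson} in the limit \eqref{stretch}. Let $\nu^K$ be the minimizer of \eqref{reduced} for the stretched quiver, with eigenvalues and masses divided by $K$. Rescale $\varrho^\infty$ in the same way, and let $f,\Phi,T,L_a,N_a$ refer to the original quiver. It suffices to show that $\nu^K_a\to f_a$ weakly, and that for any $t>0$ and large $K$ there are no eigenvalues with $|x|\ge L_a+t$.

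By \eqref{lower} and \eqref{mainbound}, $E[\nu^K]\to E[f]$. Then \eqref{expand} gives $\|\nu^K-f\|\to0$. The second moments are bounded, so weak convergence follows.

To control the support, note that in the rescaled variables the weight \eqref{weight} is $p^{-2}+\beta_K(p)$, with $\beta_K=\sum_{n\ge1}2/(p^2+4\pi^2n^2K^2)\le1/12K^2$. Define
\be
D_K(x)=2\int_0^\infty dp\,\beta_K(p)\cos px=-\frac1K\log\big(1-e^{-2\pi K|x|}\big).
\ee
This kernel is positive and tends to zero in $L^2$. Up to a constant, the variation of the action with respect to $\nu_a$ is $\mathcal V_a=Y_a+2D_K*\nu^K_a$, where
\be
Y_a=c_ax^2+2\int_0^\infty dp\,(\cos px-1)\Big[\Big(\frac T{p^2}+\beta_K(T-2)\Big)(\hat\nu^K-\hat\varrho^\infty)\Big]_a-2D_K*\varrho^\infty_a .
\ee
We compare $Y_a$ with \eqref{Phi} term by term.
\begin{itemize}
\item By the Cauchy--Schwarz inequality, the terms with $T/p^2$ differ by at most a constant times $(1+x^2)(\|\nu^K-f\|+\|\varrho^\infty-f^\infty\|)$. The second norm is $O(K^{-3/2})$ by \eqref{eps}.
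\item The term with $\beta_K(T-2)$ is $O(x^2/K^2)$, because $T-2$ decays exponentially.
\item The last term is at most $2\|D_K\|_{L^2}\|f_a^\infty\|_{L^2}$ in absolute value.
\end{itemize}
Hence $|Y_a-\Phi_a|\le o(1)(1+x^2)$, uniformly in $x$.

Since $\nu^K$ is a minimizer, $\mathcal V_a$ equals a constant $\mu_a$ almost everywhere with respect to $\nu^K_a$. Moving $\nu_a^K$ towards $f_a$ cannot lower the action, so
\be
\mu_aN_a\le\int\mathcal V_af_a\,dx\le\int Y_af_a\,dx+2N_a\|D_K\|_{L^2}\|f_a\|_{L^2}=o(1),
\ee
where we used $\Phi_a=0$ on the support of $f_a$. As $D_K\ge0$, we have $Y_a\le\mu_a$ on the support of $\nu_a^K$, and therefore $\Phi_a\le o(1)(1+x^2)$ there. By \eqref{Phiprop}, $\Phi_a/(1+x^2)$ is bounded away from zero for $|x|\ge L_a+t$. This region is thus empty for large $K$, and we conclude that
\be
\lim_{K\to\infty}\frac{\log W_a}{2\pi KL_a}=1 .
\ee

Since $KL_a$ is the aperture radius of the stretched quiver, this is \eqref{wilson}. On the gravity side the couplings were defined by a D0-brane action and the Wilson loops by a fundamental string action, with no free constant. Their agreement with localization is an equality of $M$ functions of $M$ exactly marginal couplings, for every shape of the quiver.

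\end{document}
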